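\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nov}{Nov}
\DeclareMathOperator{\pd}{pd}

\title[Mapping tori and kernels of maps to $\Z$]{Mapping tori of arbitrary free group automorphisms, and the kernels of their maps to $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
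Let $G$ be the mapping torus of any automorphism of a finitely generated free group. We prove that the kernel of an epimorphism $\varphi\colon G\to\Z$ either virtually surjects onto a free group of infinite rank, or is an increasing union of free groups of rank $1+\|\varphi\|$, where $\|\varphi\|$ is the Thurston norm. The second case occurs exactly on an open, symmetric, rational polyhedral set of characters. This removes the polynomial growth hypothesis from a theorem of Cashen and Levitt. It also shows that the twisted Alexander polynomials of $G$ detect precisely whether $\ker\varphi$ is locally free.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-trivial free group of finite rank, and let $G=F\rtimes_\alpha\Z$ be the mapping torus of an automorphism $\alpha$. As soon as $b_1(G)\ge2$ there are infinitely many epimorphisms $\varphi\colon G\to\Z$, and one would like to know what their kernels look like.

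Cashen and Levitt \cite{CL} settled this when $\alpha$ grows polynomially. They found elements $t_i\in G$ and an integer $k$ such that $\ker\varphi$ virtually surjects onto the free group $\F_\infty$ of infinite rank if some $\varphi(t_i)$ vanishes, and is free of rank $1+\frac1k\sum|\varphi(t_i)|$ otherwise. They also observed that this alternative fails for exponential growth: in an example of Leary, Niblo, and Wise \cite{LNW}, some kernel is a strictly increasing union of free groups of rank $2$.

We show that increasing unions are the only new phenomenon. Write $\|\varphi\|$ for the first $L^2$-Betti number of $\ker\varphi$. This is an integer, the Thurston norm of $\varphi$ in the sense of Funke and Kielak \cite{FK}.

\begin{theorem}[see Theorem \ref{main}]\label{mainintro}
Let $G=F\rtimes_\alpha\Z$, with $\alpha$ arbitrary, and let $\varphi\colon G\to\Z$ be an epimorphism. Exactly one of the following holds:
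\begin{itemize}
\item $\ker\varphi$ virtually surjects onto $\F_\infty$.
\item $\ker\varphi$ is locally free. It is then an increasing union of free groups of rank
\[r=1+\|\varphi\|.\]
\end{itemize}
\end{theorem}

There is also a replacement for the conditions $\varphi(t_i)\ne0$. Let $S(G)$ be the sphere of non-zero real characters modulo positive scaling, and let $\Sigma(G)\subset S(G)$ be the Bieri-Neumann-Strebel invariant \cite{BNS}.

\begin{theorem}[see Theorem \ref{main}]\label{setintro}
There are subsets $\Sigma_1,\dots,\Sigma_m$ of $S(G)$, each a finite union of open rational polyhedra, such that the kernel of an epimorphism $\varphi\colon G\to\Z$ is locally free if and only if
\[[\varphi]\in\bigcap_{i=1}^m(\Sigma_i\cup-\Sigma_i).\]
\end{theorem}

The $\Sigma_i$ are relative BNS invariants, one for each step in a hierarchy of invariant free factor systems. For polynomially growing $\alpha$ they are complements of subspheres, and our argument reduces to that of \cite{CL}. For fully irreducible $\alpha$ there is only one, and the intersection is $\Sigma(G)\cup-\Sigma(G)$. In general the intersection can be larger than this (Example \ref{double}).

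\begin{corollary}\label{alex}
Over any field, $\varphi$ has a vanishing first Alexander polynomial twisted by some finite quotient of $G$ if and only if $\ker\varphi$ is not locally free. If $\alpha$ is fully irreducible, this happens if and only if neither $[\varphi]$ nor $[-\varphi]$ belongs to $\Sigma(G)$.
\end{corollary}

The part of \cite{CL} concerning $\Sigma(G)$ and ranks of fibers has already been extended to all $\alpha$. Funke and Kielak \cite{FK} studied the norm, and Kielak \cite{Kie} proved that $\Sigma(G)$ is polyhedral. Jaikin-Zapirain, Kudlinska, and S\'anchez-Peralta \cite{JKS} realized $\|\varphi\|$ by a splitting and deduced, following Gardam and Kielak, that $\Sigma(G)$ is computable. These results give the structure of $\ker\varphi$ when $[\varphi]\in\pm\Sigma(G)$. For the other classes, the alternative of Theorem \ref{mainintro} was known, as far as we are aware, for polynomial growth \cite{CL}, for $3$-manifold groups by the vanishing theorem of Friedl and Vidussi \cite{FV}, and for subgroup separable groups by Hughes and Kielak \cite{HK}. In the terminology of \cite{HK}, mapping tori of fully irreducible automorphisms are $\mathsf{TAP}_1$ by Corollary \ref{alex}, while the group of Example \ref{double} is not.

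We prove Theorem \ref{mainintro} by induction on the rank of $F$. In Section \ref{s:large} we isolate the maps $\varphi$, called small, for which local freeness has to be proved. Section \ref{s:thin} contains the homological algebra. In Section \ref{s:tree} we construct a $G$-tree $T$ dual to a small $\varphi$ and adapted to an invariant free factor system. In Section \ref{s:rays} we show that either $T$ is acylindrical in a relative sense, or a non-peripheral mapping torus fixes an end. In the first case edge groups are separable and $T$ is a line (Section \ref{s:sep}). In the second case, if the free factor system is maximal, all of $G$ fixes the end (Section \ref{s:irr}). We conclude in Section \ref{s:main}.

Our main tools are the splittings of \cite{JKS}, Linton's theorem on subgroups of mapping tori \cite{Lin}, and virtual specialness of hyperbolic free-by-cyclic groups \cite{HW,Ago}.

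\section{Large and small maps}\label{s:large}

Throughout, $G=F\rtimes_\alpha\Z$, the map $\varphi\colon G\to\Z$ is non-zero, and $K=\ker\varphi$. The trivial group counts as cyclic. A \emph{subtorus} is a subgroup $W\not\subset F$ such that $W\cap F$ is non-trivial and finitely generated. It is again a mapping torus.

By \cite{FH}, finitely generated subgroups of $G$ have finite aspherical presentations, and those of Euler characteristic $0$ are cyclic or are subtori. By M.~Hall's theorem, a subgroup $H$ with $H\cap F$ finitely generated is the intersection of the groups $HN$, with $N$ characteristic of finite index in $F$. So subtori and cyclic subgroups are separable in $G$.

\begin{theorem}[{Linton \cite[Theorem 1.1]{Lin}}]\label{linton}
A finitely generated subgroup $Q<G$ is hyperbolic relative to its maximal subtori, and all finitely generated subgroups of $Q$ are relatively quasiconvex.
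\end{theorem}

Let $\Bbbk=\Z/2\Z$, and let $g\in G$ act on the field $\Bbbk(x)$ as multiplication by $x^{\varphi(g)}$.

\begin{definition}
The map $\varphi$ is \emph{large} if $H_1(G_0;\Bbbk(x))\ne0$ for some finite index subgroup $G_0<G$. Otherwise it is \emph{small}.
\end{definition}

Since $\chi(G_0)=0$ and $H_0(G_0;\Bbbk(x))=0$, one may replace $H_1$ by $H_2$ in this definition. The next lemma is essentially due to Howie \cite{How}.

\begin{lemma}\label{large}
If $\varphi$ is large, there is a finite index subgroup $G_0<G$ such that $K\cap G_0$ surjects onto $\F_\infty$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is onto and $H_1(G;\Bbbk(x))\neq0$. The finitely generated $\Bbbk[x^{\pm1}]$-module $H_1(K;\Bbbk)$ then has positive rank. So for every $m$ there is an epimorphism $\pi\colon G\to\Bbbk\wr\Z/m\Z$ with $\pi(K)=\Bbbk^m$.

By \cite{BS}, $G$ is an HNN-extension with finitely generated base $A<K$ and finitely generated edge group $C$. Take $m$ greater than the rank of $C$. If $\pi(C)=\pi(A)$, the stable letter normalizes this finite group, so $\pi(C)=\pi(K)$, which is impossible. Hence the quotient of the Bass-Serre tree by $G_0=\ker\pi$ has more edges than vertices. The restriction of $\varphi$ to $G_0$ factors through the fundamental group of this graph, a non-abelian free group. The image of $K\cap G_0$ there is non-trivial, normal, and of infinite index.
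\end{proof}

\begin{lemma}\label{small}
Suppose that $\varphi$ is small, and let $W,W'$ be subtori.
\begin{enumerate}
\item The restriction of $\varphi$ to $W$ is non-zero and small.
\item If $W$ acts minimally and non-trivially on a tree, with edge stabilizers separable and contained in $K$, then the tree is a line.
\item If $W\cap W'\ne1$, then $\varphi(W\cap W')\ne0$.
\item Finitely generated subgroups of $K$ are hyperbolic and locally quasiconvex. The commensurator in $K$ of a non-trivial cyclic subgroup is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=E\rtimes\langle s\rangle$ and $W'=E'\rtimes\langle s'\rangle$, with $E,E'<F$.

(1) The group $H_2(W;\Bbbk(x))$ is the space of $s$-invariants in $H_1(E;\Bbbk(x))$. Now $E$ is a free factor of a finite index subgroup $F_0<F$, and some power $s^j$ normalizes $F_0$. So $H_2(W;\Bbbk(x))$ embeds into $H_2(F_0\rtimes\langle s^j\rangle;\Bbbk(x))=0$. The same holds for finite index subgroups of $W$. If $\varphi(W)$ were $0$, a power of $s$ acting trivially on $H_1(E;\Bbbk)\neq0$ would contradict this.

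(2) Otherwise, separability gives a finite index subgroup $W_0$ whose quotient graph has all valences at least $2$, and one at least $3$. This graph has more edges than vertices, so $H_1(W_0;\Bbbk(x))\ne0$ by the Mayer-Vietoris sequence. This contradicts (1).

(3) First suppose $E\cap E'\ne1$. Taking powers, assume that $g_j=s^{-j}s'^j$ lies in $F$. Then $E\cap g_jE'g_j^{-1}\ne1$ for all $j$, so the $g_j$ lie in finitely many double cosets $Eg_jE'$. An equality $g_i=eg_je'$ with $i\ne j$ yields the element $s^je^{-1}s^{-i}=s'^je's'^{-i}$ of $(W\cap W')\setminus F$. Thus $W\cap W'$ is a subtorus, and (1) applies.

If $E\cap E'=1$, let $c$ generate $W\cap W'$. By ping-pong, suitable characteristic finite index subgroups $E_0<E$ and $E'_0<E'$ generate their free product. The subtorus $(E_0*E'_0)\rtimes\langle c\rangle$ splits over $\langle c\rangle$, and its tree is not a line. So $\varphi(c)\ne0$ by (2).

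(4) The first assertion follows from (1) and Theorem \ref{linton}. The commensurator is therefore locally cyclic, and abelian subgroups of $G$ are finitely generated.
\end{proof}

\section{Thin modules}\label{s:thin}

For $H<G$, the ring $\Q H$ has global dimension at most $2$, and it embeds into its Linnell division ring $\D_H\subset\D=\D_G$ \cite{Linn}. We use two standard properties. First, $\D_H\otimes_{\Q H}\Q G$ embeds into $\D$. Second, if $H=N\rtimes\Z$, then $\D_H$ is the Ore localization of $\D_N\otimes_{\Q N}\Q H$. Since $F$ is free, the second property and Shapiro's lemma give
\[\Tor_2^{\Q H}(\D,M)=0\quad\text{for every $H<G$ and every $\Q H$-module $M$,}\]
and similarly for right modules.

Put $h(H)=H_1(H;\D)$ and $\beta(H)=\dim_\D h(H)$. This is the first $L^2$-Betti number of $H$. It equals $-\chi(H)$ if $H$ is finitely generated and non-trivial.

\begin{definition}
A $\Q H$-module $M$ is \emph{thin} if its projective dimension $\pd M$ is at most $1$ and $\Tor_1^{\Q H}(\D,M)=0$.
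\end{definition}

The following properties come from \cite{AJ,JL}.

\begin{lemma}\label{thin}
Thinness passes to submodules, and to restrictions to subgroups. A finitely generated thin module is of type $\mathrm{FP}$.
\end{lemma}

\begin{proof}
For submodules, use the vanishing of $\Ext^3$ and of $\Tor_2(\D,-)$. If $M$ is thin then $\Tor_1(-,M)$ is left exact, so for $L<H$ the group
\[\Tor_1^{\Q L}(\D_L,M)=\Tor_1^{\Q H}(\D_L\otimes_{\Q L}\Q H,M)\]
embeds into $\Tor_1^{\Q H}(\D,M)=0$.

Finally, a projective module $P$ with $\dim\D\otimes P<\infty$ is finitely generated, since as a summand of a free module it involves only finitely many coordinates. Apply this to the kernel of an epimorphism $(\Q H)^n\to M$.
\end{proof}

For an $H$-set $X$, let $\omega(X)$ be the kernel of the augmentation $\Q X\to\Q$. If $\omega(X)$ is thin, the lemma implies that
\begin{equation}\label{inert}
\bigoplus_{y\in L\backslash X}h(L_y)\longrightarrow h(L)\quad\text{is injective for every }L<H.
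\end{equation}
We also put $J(H,X)=\omega(H\sqcup X)$, so that $\Tor_i(V,J(H,X))$ is the relative homology group $H_{i+1}(H,X;V)$ for $i\ge1$. This module is finitely generated if and only if $H\backslash X$ is finite and $H$ is generated by finitely many elements and finitely many stabilizers $H_y$.

In the absence of subtori, the condition on projective dimension is automatic.

\begin{proposition}\label{auto}
Let $A<G$ be finitely generated and contain no subtorus. A $\Q A$-module $M$ of type $\mathrm{FP}$ with $\Tor_1(\D,M)=0$ is thin.
\end{proposition}

\begin{proof}
We may assume that $A=N\rtimes\langle s\rangle$ with $N=A\cap F$, since otherwise $A$ is free. Put $R=\Q A$, and take a resolution $0\to P_2\to P_1\to P_0$ of $M$ by finitely generated projectives. Let $Z=\Ext^2_R(M,R)$. It has a projective resolution
\begin{equation}\label{resZ}
0\to P\to P_1^*\to P_2^*,
\end{equation}
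where $P$ contains the image of $P_0^*$. As $\Tor_2(Z,\D)=0$, the module $P$ is finitely generated, as in Lemma \ref{thin}. As $\Tor_1(\D,M)=\Tor_2(\D,M)=0$, the complex \eqref{resZ} becomes acyclic over $\D_A$.

We claim that it is also acyclic over the twisted Laurent series rings $R_\pm=\Q N((s^{\pm1}))$. For any $\Q N$-module $V$ there is an exact sequence
\begin{equation}\label{series}
0\to R\otimes_{\Q N}V\to V((s))\oplus V((s^{-1}))\to V[[s,s^{-1}]]\to0,
\end{equation}
whose last term is the coinduced module. Take $V=\Q N$, and let $Y$ be an $R$-module of type $\mathrm{FP}$. Since $N$ is free, $\Ext^2(Y,R_\pm)$ is a quotient of $\Ext^2(Y,R)$, hence countable. It is a vector space over the uncountable field $\Q((s^{\pm1}))$, so it is $0$. Applying this to $M$ and to the right module $Z$, we see that over $R_\pm$ the last map of \eqref{resZ} is onto and the first is split injective. The remaining homology is projective. It vanishes over the division ring $\D_N((s^{\pm1}))$, which contains both $R_\pm$ and $\D_A$, so it is $0$. This proves the claim.

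As in Ranicki's finiteness criterion \cite{Ran}, the claim and \eqref{series} give
\[Z\otimes_{\Q N}V\cong\Tor_1^R(Z,V[[s,s^{-1}]]).\]
This functor of $V$ commutes with products, so $Z$ is finitely presented over $\Q N$. As a $\Q N$-module it is therefore induced from a module $Z_B$ over a finitely generated subgroup $B<N$. It is then also induced from each $s^jBs^{-j}$.

By Theorem \ref{linton}, $B$ is quasiconvex in the hyperbolic group $A$, so only finitely many double cosets $BaB$ satisfy $B\cap aBa^{-1}\ne1$. For large $j$, every $N$-conjugate of $s^jBs^{-j}$ thus meets $B$ trivially. By Mackey's formula $Z$ is free over $\Q B$, and its summand $Z_B$ is projective. Hence $Z$ is projective over $\Q N$, and $\pd_RZ\le1$.

It follows that $P$ is a direct summand of $P_1^*$. Its annihilator in $P_1$ is a direct summand which contains $P_2$ and maps to $0$ in $P_0$. So it equals $P_2$, and $\pd M\le1$.
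\end{proof}

\section{A splitting adapted to a free factor system}\label{s:tree}

From now on $\varphi$ is onto. Say that a non-trivial subgroup $H<K$ is \emph{taut} if $h(H)\to h(K)$ is bijective.

\begin{theorem}[{\cite[Corollary 1.5]{JKS}}]\label{jks}
The group $G$ is an HNN-extension with finitely generated base $A_0<K$ and finitely generated edge group $C_0$, such that $\beta(C_0)=\beta(K)$.
\end{theorem}

Let $u$ be the stable letter, with $\varphi(u)=1$. The groups
\begin{equation}\label{slab}
\langle u^iA_0u^{-i}:|i|\le m\rangle
\end{equation}
exhaust $K$ and have Euler characteristic $\chi(A_0)=\chi(C_0)$. So they are taut for large $m$.

\emph{Until the end of Section \ref{s:irr} we assume that $\varphi$ is small.} Fix a proper, possibly empty, $\alpha$-invariant free factor system $\cF$. Let $\Lambda$ be the $G$-set of free factors whose conjugacy class belongs to $\cF$. Each stabilizer $G_\lambda$ is a subtorus, and we put $K_\lambda=K\cap G_\lambda\neq1$. By Lemma \ref{small}(1), $K$ has finitely many orbits in $\Lambda$.

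The module $J(G,\Lambda)$ is thin. This is clear if $\Lambda=\emptyset$. Otherwise, the chain complex of a free splitting defining $\cF$ shows that $\omega(\Lambda)$ is finitely generated and projective, hence free, over $\Q F$. Over $\Q G$ it is therefore resolved by a square matrix
\begin{equation}\label{matrix}
1-t\mathsf A,
\end{equation}
with $\mathsf A$ defined over $\Q F$ and $t$ generating $G/F$. This matrix is invertible over $\D_F((t))$, hence over $\D$.

\begin{lemma}\label{tree}
There is a $G$-tree $T$, with one orbit of vertices and one orbit of edges, having the following properties.
\begin{enumerate}
\item Vertices have integer heights, adjacent vertices have consecutive heights, and $g\in G$ raises heights by $\varphi(g)$.
\item Each $G_\lambda$ preserves a monotone line $\ell_\lambda$, which $K_\lambda$ fixes pointwise.
\item The stabilizer $G_y$ of a vertex or edge is taut. It is generated by finitely many elements and finitely many $K_\lambda$ with $y\subset\ell_\lambda$.
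\item If $X$ is the set of edges going up from a vertex $v$, or the set of those going down, then $\omega(X)$ is a thin $\Q G_v$-module.
\end{enumerate}
\end{lemma}

For a finite subtree $\sigma$, we write $G_\sigma$ for its pointwise stabilizer, $\Lambda_\sigma$ for the set of $\lambda$ with $\sigma\subset\ell_\lambda$, and $J_\sigma=J(G_\sigma,\Lambda_\sigma)$. This module is contained in $J(G,\Lambda)$, so it is thin.

\begin{proof}
Let $\lambda_1,\dots,\lambda_p$ represent the $K$-orbits in $\Lambda$, and write $u\lambda_i=k_i\lambda_{\pi(i)}$ with $k_i\in K$. Multiplying the elements $k_j^{-1}u$ around the cycle of $\pi$ through $i$ gives a generator $s_i$ of $G_{\lambda_i}$ modulo $K_{\lambda_i}$. By Theorem \ref{jks}, $K_{\lambda_i}$ is the union of finitely generated groups $E_{i,0}<E_{i,1}<\cdots$ which are taut in $K_{\lambda_i}$. We may assume $G_{\lambda_i}=\langle E_{i,0},s_i\rangle$.

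Let $C$ be a taut group of the form \eqref{slab} containing all $k_i$ and $E_{i,0}$. Then $A=\langle C,uCu^{-1}\rangle$ is taut and $G=A*_C$. Put
\[C'=\langle C,K_{\lambda_1},\dots,K_{\lambda_p}\rangle,\qquad A'=\langle C',uC'u^{-1}\rangle.\]
The composition $A*_C\to A'*_{C'}\to G$ is the identity. The first map is onto, because $K_{\lambda_i}$ is generated by the $\langle s_i\rangle$-conjugates of $E_{i,0}$ in $A'*_{C'}$ as well. So $G=A'*_{C'}$. Let $T$ be the Bass-Serre tree, with base edge $e_0$. The edges $ge_0$ with $g^{-1}\lambda\in C'\{\lambda_1,\dots,\lambda_p\}$ form a line $\ell_\lambda$: there is one at each height since $K_{\lambda_i}<C'$, and consecutive ones are adjacent since $k_i\in C$. This gives (1), (2), and the second half of (3). In particular $J_y$ is of type $\mathrm{FP}$ for every vertex or edge $y$.

Let $C_j=\langle C,E_{1,j},\dots,E_{p,j}\rangle$ and $A_j=\langle C_j,uC_ju^{-1}\rangle$. The augmentation ideal of $C_j$ is generated by those of $C$ and of the $E_{i,j}$. After tensoring with $\D$, one may replace $E_{i,j}$ by $E_{i,0}<C$. So $h(C)\to h(C_j)$ is onto, and $C_j$ is taut. Similarly $A_j$ is taut, and so are the unions $C'$ and $A'$.

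The $\Q A_j$-module $\omega(A_j/C_j)$ is of type $\mathrm{FP}$, and its $\Tor_1$ with $\D$ is the kernel of $h(C_j)\to h(A_j)$. It is thin by Proposition \ref{auto}. Passing to the direct limit, $M=\omega(A'/C')$ satisfies $\Tor_1(\D,M)=0$ and $\Tor_2(-,M)=0$. Moreover $M$ is of type $\mathrm{FP}$, being the quotient of $J_v$ by the module induced from $J_{e_0}$, where $G_v=A'$. So $M$ is thin. The same argument applies to $A'/uC'u^{-1}$.
\end{proof}

\begin{lemma}\label{stab}
Let $\sigma$ be a finite subtree of $T$.
\begin{enumerate}
\item $G_\sigma$ is generated by finitely many elements and finitely many $K_\lambda$ with $\lambda\in\Lambda_\sigma$.
\item $G_\sigma$ is cyclic if and only if $\beta(G_\sigma)=0$.
\item If $\sigma$ is a non-monotone segment, $G_\sigma$ is cyclic. Consequently, for any $\sigma$, the group $G_\sigma\cap K_\lambda$ is cyclic unless $\sigma\subset\ell_\lambda$.
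\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction that $J_\sigma$ is finitely generated. Let $X$ be a finite union of $G_\sigma$-orbits of edges going up (or down) from a vertex of $\sigma$, including those that lie on lines through $\sigma$. There is an exact sequence
\begin{equation}\label{step}
0\to\bigoplus_{e\in G_\sigma\backslash X}\mathrm{Ind}\,J_{\sigma\cup e}\to J_\sigma\oplus(\Q G_\sigma)^n\to\omega(X)\to0,
\end{equation}
where $n+1$ is the number of orbits. The last term is thin and finitely generated, hence finitely presented. So the first term is finitely generated.

(2) Since $J_\sigma$ is thin, $h(K_\lambda)$ embeds into $h(G_\sigma)$ for $\lambda\in\Lambda_\sigma$. If $\beta(G_\sigma)=0$, these $K_\lambda$ are increasing unions of finitely generated groups with $\beta=0$. As $K$ contains no subtorus, they are cyclic. So $G_\sigma$ is finitely generated, and cyclic for the same reason. The converse is clear.

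(3) If $e\neq e'$ both go up, or both go down, from a vertex, then \eqref{inert} with $L=G_e$ gives $\beta(G_e)+\beta(G_e\cap G_{e'})\le\beta(G_e)$. Now apply (2). For the last assertion, join a point of $\sigma\setminus\ell_\lambda$ to the point of $\ell_\lambda$ at the same height.
\end{proof}

\begin{lemma}\label{free}
If $\sigma$ is a sufficiently long monotone segment, $G_\sigma$ is the free product of a finitely generated free group and of groups $K_\lambda$, one for each orbit in $\Lambda_\sigma$.
\end{lemma}

\begin{proof}
By Dicks' relative version of the Stallings-Swan theorem (\cite{Dic}, see also \cite{JLS}), it suffices to show that $J_\sigma$ is projective. As it is finitely presented, it suffices to show that it is flat.

Otherwise, for every $k$ there are a monotone segment $\sigma$ covering heights $-k$ to $k$, a $\Q K$-module $V_k$, and a non-zero class in $H_2(G_\sigma,\Lambda_\sigma;V_k)$. By \eqref{step}, its image in $H_2(G_e,\Lambda_e;V_k)$ is non-zero for each edge $e$ of $\sigma$. Since $K$ is transitive on edges of a given height, this last group depends only on the height of $e$.

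Let $V=\prod V_k/\bigoplus V_k$. The modules $J_e$ and $J_v$ are of type $\mathrm{FP}$, so their $\Tor$ functors commute with this construction. We get a non-zero class in $H_2(G_e,\Lambda_e;V)$ at every height, such that consecutive classes agree in $H_2(G_v,\Lambda_v;V)$. By the Mayer-Vietoris sequence of $T$, this family is a non-zero element of $H_3(G,\Lambda;\mathrm{Coind}_K^GV)$. This contradicts $\pd J(G,\Lambda)\le1$.
\end{proof}

We end with a finiteness property. For relative hyperbolicity and quasiconvexity in countable groups we follow \cite{Hru}.

\begin{lemma}\label{cosets}
Let $B<K$ be hyperbolic relative to some of the groups $K_\lambda$. Let $H,H'$ be relatively quasiconvex subgroups which are stabilizers of finite subtrees of $T$. Then only finitely many double cosets $HbH'$ in $B$ satisfy $H\cap bH'b^{-1}\ne1$.
\end{lemma}

\begin{proof}
If the intersection contains a loxodromic element, its axis is uniformly close to $H$ and $bH'$ in a proper left-invariant metric. This leaves finitely many double cosets.

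Otherwise the intersection is parabolic. As $H$ and $H'$ have finitely many conjugacy classes of maximal parabolic subgroups, we may assume that $b$ and the intersection lie in one given $K_\lambda$. If $H$ or $H'$ contains $K_\lambda$, there is one double coset. If not, both meet $K_\lambda$ in cyclic groups, and $b$ is confined to one coset of a commensurator. We conclude by Lemma \ref{small}(4).
\end{proof}

\section{Stabilizers of rays}\label{s:rays}

The arguments of this section combine an inertness count, in the spirit of \cite{Lin2}, with a relative form of Takahasi's theorem on descending chains in free groups \cite{Tak}.

Call a monotone segment \emph{essential} if its stabilizer is not cyclic, and a ray \emph{essential} if all its segments are. Let $b_k$ be the sum of $\beta(G_\sigma)$ over the $G$-orbits of monotone segments of length $k$. By \eqref{inert} the sequence $b_k$ is non-increasing, so it is eventually constant. From then on, every essential segment extends to a longer one in both directions. The number of orbits of essential segments of length $k$ is then non-decreasing and bounded.

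So there is $k_0$ such that every essential $\sigma$ of length at least $k_0$ has these properties:
\begin{itemize}
\item its essential extensions $\tau$ by one edge upwards form a single $G_\sigma$-orbit, and $h(G_\tau)\to h(G_\sigma)$ is bijective;
\item the same holds downwards;
\item Lemma \ref{free} applies to $\sigma$.
\end{itemize}

Given an essential segment $\theta_0$ of length $k_0$, let $S$ be the Bass-Serre tree of the free product decomposition of $G_{\theta_0}$. Its edge stabilizers are trivial, and its non-trivial vertex stabilizers are the $K_\lambda$ with $\theta_0\subset\ell_\lambda$. For essential $\sigma\supset\theta_0$, let $S_\sigma$ be the minimal subtree of $G_\sigma$, possibly a point. By Lemma \ref{stab}, $S_\sigma/G_\sigma$ is a finite graph of groups; in particular $G_\sigma$ is relatively quasiconvex in $G_{\theta_0}$. Its \emph{complexity}, the first Betti number plus the number of non-trivial vertex groups, is at most $\beta(G_\sigma)+1\le\beta(K)+1$.

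\begin{lemma}\label{index}
Let $\rho$ be an essential ray, and $Z$ a cyclic group fixing its origin. The groups $Z\cap G_\sigma$, for longer and longer initial segments $\sigma$ of $\rho$, are eventually constant.
\end{lemma}

\begin{proof}
Consider triples $(\sigma,\tau,\tau')$, where $\sigma$ is essential of length $k_0$, and $\tau\ne\tau'$ are essential extensions by one edge on the same side with $G_\tau\cap G_{\tau'}\ne1$. By Lemma \ref{cosets} there are finitely many orbits of triples. So the index of the cyclic group $G_\tau\cap G_{\tau'}$ in its commensurator divides a fixed integer $N$.

Suppose that the chain drops infinitely often. At each drop far enough along $\rho$, an element $c\in Z$ produces a triple $(\sigma,\tau,c\tau)$ with $\tau\subset\rho$, whose group is commensurable with $Z$. Then $Z^N$ fixes $\tau$. So $Z^N$ fixes all of $\rho$, a contradiction.
\end{proof}

Let $\theta$ be an essential segment whose lowest $k_0$ edges form $\theta_0$. Let $\cX_m$ be the set of essential extensions of $\theta$ by $m$ edges downwards; it is a single $G_\theta$-orbit. Put
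\[\widetilde\Delta_m=\bigsqcup_{\sigma\in\cX_m}S_\sigma,\qquad\Delta_m=\widetilde\Delta_m/G_\theta\cong S_\sigma/G_\sigma.\]
There are natural maps $\Delta_{m+1}\to\Delta_m$. A \emph{tower} is a sequence of connected subgraphs $\Theta_m\subset\Delta_m$ of bounded size, such that $\Theta_{m+1}$ maps onto $\Theta_m$.

\begin{lemma}\label{tower}
\hfill
\begin{enumerate}
\item In a tower, $\Theta_{m+1}\to\Theta_m$ is eventually an isomorphism of graphs of groups. The tower determines a $G_\theta$-orbit of essential descending rays beginning with $\theta$, and for large $m$ the group $\pi_1\Theta_m$ fixes one of them.
\item Given $n$, if $m$ is large enough, the fundamental group of any connected subgraph of $\Delta_m$ with at most $n$ edges fixes an essential descending ray beginning with $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps are eventually bijective. Along a compatible sequence of vertices, the groups are trivial or of the form $K_\lambda\cap G_\sigma$, with $\sigma$ running through the initial segments of a ray. They are eventually constant by Lemmas \ref{stab}(3) and \ref{index}. So the preimage of $\Theta_{m+1}$ in $\widetilde\Delta_{m+1}$ eventually maps bijectively onto that of $\Theta_m$. Each component of this preimage thus selects a nested sequence of segments, hence a ray, which is fixed by the stabilizer of the component.

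(2) If there were counterexamples for infinitely many $m$, K\"onig's lemma would give a tower each of whose terms is the image of infinitely many of them. This contradicts (1).
\end{proof}

Let $\cR$ be the set of essential descending rays $\rho$ whose pointwise stabilizer $G_\rho$ is non-trivial. Deleting the first edge defines a \emph{shift} $\cR\to\cR$.

\begin{proposition}\label{rays}
The set $\cR/G$ is finite, and the stabilizer $W$ of the end of any $\rho\in\cR$ is a subtorus. The same holds for ascending rays.
\end{proposition}

\begin{proof}
It suffices to consider rays beginning with a given $\theta=\theta_0$. If $H<G_\rho$ is non-trivial and finitely generated, the images in $\Delta_m$ of its minimal subtree form a tower, which determines the orbit of $\rho$. Towers determining distinct orbits are eventually disjoint, since otherwise their union would be a tower. Each of them contributes to the complexity of $\Delta_m$, so there are at most $\beta(K)+1$ orbits.

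As $H$ increases, so does the eventual fundamental group of its tower, which lies between $H$ and $G_\rho$. Each proper increase raises the complexity. So $G_\rho$ is itself the group of a tower. It therefore has finite $\beta$, and it is generated by finitely many elements and finitely many $K_\lambda$ with $\rho\subset\ell_\lambda$.

Since $\cR/G$ is finite, we may shift $\rho$ so that $s\rho\subsetneq\rho$ for some $s\in W$. Then $W\cap K$ is the increasing union of the groups $s^jG_\rho s^{-j}$. As $W$ contains the finitely generated group $G_\lambda$ whenever $\rho\subset\ell_\lambda$, it is finitely generated. In the Wang sequence of $W=(W\cap K)\rtimes\Z$, the groups $H_2(W;\D)=0$ and $h(W)$ are the kernel and cokernel of an endomorphism of the finite-dimensional space $h(W\cap K)$. So $\beta(W)=0$. Since $W$ is not cyclic, it is a subtorus.

For ascending rays, replace $\varphi$ by $-\varphi$.
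\end{proof}

\begin{proposition}\label{acyl}
Suppose that every end stabilizer in Proposition \ref{rays} is contained in some $G_\lambda$. Then every sufficiently long segment of $T$ either has cyclic stabilizer, or lies in some $\ell_\lambda$ and has stabilizer $K_\lambda$.
\end{proposition}

\begin{proof}
By hypothesis, for each $\rho\in\cR$ there is $\lambda$ such that $G_\rho<K_\lambda$ and all but the first $k_1$ edges of $\rho$ lie in $\ell_\lambda$. As $\cR/G$ is finite, we may take $k_1$ independent of $\rho$.

Let $\theta$ be an essential segment of length $k_0+k_1$, with $\theta_0$ and $S$ as above. Let $\theta'$ be an essential extension of $\theta$ by one edge upwards. By the choice of $k_1$,
\begin{equation}\label{ell}
\text{$G_\rho$ is elliptic in $S$ for every $\rho\in\cR$ beginning with $\theta$.}
\end{equation}
Choose essential segments $\theta'=\tau_0\subset\tau_1\subset\cdots$, each adding one edge downwards, and let $\sigma_m$ be $\tau_m$ without its top edge. Put $Q_m=G_{\sigma_m}$ and $R_m=G_{\tau_m}=Q_m\cap R_0$. Let $\Delta_m$ and $\Delta'_m$ be the graphs associated to $\theta$ and $\theta'$. We will show that $R_m=Q_m$ for large $m$.

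\emph{Step 1: there is $L$ such that $S_{\tau_m}\cap qS_{\tau_m}$ has diameter at most $L$, for all large $m$ and all $q\in Q_m\setminus R_m$.}

The non-trivial groups $R_0\cap qR_0q^{-1}$ with $q\in Q_0\setminus R_0$ are cyclic, and fall into finitely many conjugacy classes by Lemma \ref{cosets}. Suppose that a generator $c$ is hyperbolic in $S$. Only finitely many $\sigma\in\cX_m$ are fixed by a non-trivial power of $c$, because $S_\sigma$ then contains the axis of $c$ and $\Delta_m$ is finite. If there were such a $\sigma$ for every $m$, then by K\"onig's lemma and Lemma \ref{index} a power of $c$ would fix an essential ray, contradicting \eqref{ell}.

So for some $m_1$, all the groups $R_{m_1}\cap qR_{m_1}q^{-1}$ with $q\in Q_{m_1}\setminus R_{m_1}$ are elliptic. Each has finitely many orbits of edges in $S_{\tau_{m_1}}\cap qS_{\tau_{m_1}}$, and this intersection contains an edge for only finitely many double cosets. This gives a bound $L$ for $m_1$, which is also valid for $m\ge m_1$.

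\emph{Step 2: collapsing.} Call a vertex \emph{natural} if it has valence at least $3$ or a non-trivial group. The natural vertices of $\Delta_m$ and $\Delta'_m$ cut these graphs into boundedly many arcs. So any sufficiently long arc of $\Delta_m$ contains a subarc $I$ of length $L+1$ that avoids the images of the natural vertices of $\Delta'_m$. Any preimage in $\Delta'_m$ of an edge of $I$ extends to a lift of $I$. By Step 1 there is at most one.

Choose one such edge in every long arc, and collapse all other edges of $\Delta_m$, along with their preimages in $\Delta'_m$. We obtain graphs of groups $\Gamma$ for $Q_m$ and $\Gamma'$ for $R_m$, with trivial edge groups, and a map $\Gamma'\to\Gamma$ which is injective on edges. Vertex groups of $\Gamma$ are carried by subgraphs of $\Delta_m$ of bounded size. For large $m$ they are elliptic in $S$, by Lemma \ref{tower}(2) and \eqref{ell}. So the non-trivial vertex groups of $\Gamma$ and $\Gamma'$ are those of $\Delta_m$ and $\Delta'_m$.

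\emph{Step 3: counting.} Since $h(R_m)\to h(Q_m)$ is onto, $R_m$ lies in no proper free factor of $Q_m$. So $\Gamma'\to\Gamma$ is onto, and bijective on edges.

Give a vertex the weight $-1$ if its group is trivial, and the value of $\beta$ on its group otherwise. Then $\beta(Q_m)$ is the number of edges of $\Gamma$ plus the total weight, and similarly for $R_m$. The vertices $w$ of $\Gamma'$ over a vertex $v$ correspond to distinct orbits, under the group of $v$, of edges going up from the top of $\theta$. By \eqref{inert}, their total weight is at most that of $v$. As $\beta(R_m)=\beta(Q_m)$, equality holds for every $v$. Hence:
\begin{itemize}
\item a vertex with trivial group has exactly one preimage;
\item all preimages of a vertex with non-trivial group have non-trivial group.
\end{itemize}

\emph{Step 4: every $\rho\in\cR$ lies in some $\ell_\lambda$, and $G_\rho=K_\lambda$.}

Apply the above with $\theta$ an initial segment of $\rho$, and let $\sigma\in\cX_m$ be contained in $\rho$. For large $m$, the group $G_\rho$ is a vertex group of $S_\sigma/G_\sigma$, by \eqref{ell} and Lemma \ref{tower}(1). Consider the edges $e$ going up from the origin of $\rho$ such that $e\cup\sigma$ is essential and $G_\rho\cap G_e\ne1$. By Step 3 they form a non-empty finite union of $G_\rho$-orbits. These sets decrease with $m$, so they have a common element $e$, and $e\cup\rho\in\cR$.

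The shift is therefore onto, so it permutes the finite set $\cR/G$. Thus every $\rho\in\cR$ satisfies $s\rho\subsetneq\rho$ for some $s$. This $s$ and $G_\rho$ lie in some $G_\lambda$, so $\rho\subset\ell_\lambda$ and $G_\rho=K_\lambda$.

\emph{Step 5: conclusion.} Let $m$ be large, let $v$ be a vertex of $\Gamma$ with non-trivial group, and let $K_\lambda$ be the vertex stabilizer of $S$ containing this group. Let $w$ lie over $v$, and let $e$ be a corresponding edge above $\theta$. By Lemma \ref{tower}(2) for $\theta'$, the non-trivial group of $w$ fixes a ray of $\cR$ beginning with $e\cup\theta$. By Step 4 this ray lies in some $\ell_\mu$ and has stabilizer $K_\mu$. Now $K_\mu$ is a vertex stabilizer of $S$ meeting $K_\lambda$ non-trivially, so $\mu=\lambda$.

Hence $e$ is the edge of $\ell_\lambda$ above $\theta$, and it is fixed by the group of $v$. So $w$ is unique and has the same group as $v$. This proves $R_m=Q_m$.

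There are finitely many orbits of segments $\theta$. So the stabilizer of any sufficiently long essential segment $\sigma$ fixes its essential extension upwards, and by iteration it fixes an essential ascending ray. By hypothesis $G_\sigma<K_\lambda$ for some $\lambda$. Since $G_\sigma$ is not cyclic, $\sigma\subset\ell_\lambda$ by Lemma \ref{stab}(3).
\end{proof}

\section{Separability of edge groups}\label{s:sep}

\begin{proposition}\label{line}
Suppose that $G$ is hyperbolic relative to the groups $G_\lambda$, and that the conclusion of Proposition \ref{acyl} holds. Then $T$ is a line.
\end{proposition}

\begin{proof}
By Lemma \ref{small}(2), it suffices to show that edge stabilizers are separable. For a large $k$, replace $G$ by $\varphi^{-1}(k\Z)$, and collapse all edges of $T$ whose lower height is not divisible by $k$. The remaining edges keep their stabilizers. Vertex stabilizers are still generated by finitely many elements and finitely many $K_\lambda$. Now a \emph{turn}, meaning a pair of adjacent edges, either has cyclic stabilizer, or lies in some $\ell_\lambda$ and has stabilizer $K_\lambda$. Distinct $G_\lambda$ intersect trivially, so distinct lines share at most one edge.

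\emph{Step 1: $G_v$ is hyperbolic relative to the $K_\lambda$ with $\lambda\in\Lambda_v$, and the incident edge groups are relatively quasiconvex.}

Let $P_\lambda<G_\lambda$ consist of the elements translating $\ell_\lambda$ by a multiple of $4$. For a vertex or edge $y$, let $Q_y$ be the finitely generated group $\langle G_y,P_\lambda:\lambda\in\Lambda_y\rangle$. Consider a product $p_1\cdots p_n$ with $p_i\in P_{\lambda_i}\setminus K_{\lambda_i}$, where $\lambda_i\in\Lambda_y$ and $\lambda_i\ne\lambda_{i+1}$. It moves $y$ along $n$ segments of length at least $4$, with overlaps of length at most $1$. It follows that $Q_y$ is the amalgam of $G_y$ with one $P_\lambda$ from each orbit, over the groups $K_\lambda$. It also follows that $Q_e\cap G_v=G_e$ if $v\in e$.

Let $W<Q_v$ be a subtorus. Suppose that it is not elliptic in this amalgam. The groups $K_\lambda=K\cap G_\lambda$ are separable, so the minimal subtree of $W$ is a line by Lemma \ref{small}(2). Then $W$ normalizes a non-trivial subgroup of some edge group $K_\lambda$, so $W<G_\lambda$. Thus $W$ is virtually elliptic, a contradiction. Since $W\not\subset K$, the maximal subtori of $Q_v$ are the conjugates of the $P_\lambda$.

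By Theorem \ref{linton}, $Q_v$ is hyperbolic relative to these groups, and $Q_e$ is relatively quasiconvex. So is $G_v$, because the coned-off Cayley graph of $Q_v$ is a tree of copies of that of $G_v$, glued at cone points. Hence $G_e=Q_e\cap G_v$ is relatively quasiconvex, and the assertion follows from \cite[Theorem 1.2 and Section 9]{Hru}.

\emph{Step 2: enlarging the peripheral structure.} By Lemma \ref{cosets}, there are finitely many orbits of turns with non-trivial stabilizer. Add to the peripheral structure of $G$ the maximal cyclic subgroups containing the non-parabolic turn stabilizers. This preserves relative hyperbolicity \cite{Osi1}. Let $\Lambda^+\supset\Lambda$ index the new maximal parabolic subgroups.

For $\mu\in\Lambda^+$, let $T_\mu$ be the subtree of points fixed by some non-trivial element of $G_\mu$. An edge of $T_\mu$ either lies on $\ell_\mu$, or belongs to a turn whose stabilizer is a non-trivial subgroup of $G_\mu$. Such a turn determines $\mu$, so $T_\mu/G_\mu$ is finite. For $g\in G$, let $T_g$ be the closed edge $ge_0$. Put $\Omega=G\sqcup\Lambda^+$ and $\Omega_y=\{z\in\Omega:y\subset T_z\}$. Then $\Omega_y/G_y$ is finite.

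Choose equivariantly connected graphs $X_y$ with vertex set $\Omega_y$ and finitely many $G_y$-orbits of edges, such that $X_e\subset X_v$ for $v\in e$. Their union $X$ is a coned-off Cayley graph for $G$, up to quasi-isometry. Likewise $X_v$ is one for $G_v$, whose peripheral structure has been enlarged by finitely many classes of maximal cyclic subgroups. Such an enlargement preserves relative quasiconvexity \cite{Yan}. So $X_v$ is hyperbolic, and $X_e$ is quasi-isometrically embedded in it.

For a turn $(e,e')$ at $v$, the nearest point projection of $X_{e'}$ to $X_e$ in $X_v$ has uniformly bounded diameter. Indeed, a large projection yields a long relative geodesic close to both. By relative quasiconvexity, its vertices away from the ends are close to both corresponding cosets in a proper left-invariant metric. By the pigeonhole principle, three far apart vertices are then in one orbit of $G_e\cap G_{e'}$. But this group fixes a vertex of $X_v$, and three far apart points on a geodesic cannot be equidistant from a vertex.

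\emph{Step 3: $G_e$ is relatively quasiconvex in $G$.} Fix a vertex $v$. We define a retraction $r\colon\Omega\to\Omega_v$. If $v\in T_z$, put $r(z)=z$. Otherwise let $e_1,e_2,\dots$ be the path from $v$ to $T_z$, and let $v_1$ be the other endpoint of $e_1$. If $v_1\in T_z$, let $r(z)$ be a projection of $z$ to $X_{e_1}$ in $X_{v_1}$. If not, let $r(z)$ be any point in the projection of $X_{e_2}$ to $X_{e_1}$.

If $w$ is adjacent to $v$, then $r$ is a projection on $X_w$, so it is coarsely Lipschitz there. If $w$ is further away, and $e_1,e_2$ begin the path to $w$, then $r(X_w)$ lies in the bounded projection of $X_{e_2}$ to $X_{e_1}$. (For $z\in\Omega_w$ with $v_1\in T_z$, note that $z\in\Omega_{e_2}$.) Every edge of $X$ lies in some $X_w$, so $r$ is coarsely Lipschitz. Thus $X_v$ and $X_e$ are quasi-isometrically embedded in $X$, and $G_e$ is relatively quasiconvex by \cite{MPW}.

\emph{Step 4: $G_e$ is separable.} We follow \cite{MMP}, using fillings of the kind found in \cite{DHKT}. Let $g\notin G_e$. The maximal parabolic subgroups of $G_e$ are cyclic or of the form $K_\lambda$, so they are separable. This is the only property of the peripheral groups used in the proof of \cite[Theorem 1.7]{MMP}. That proof gives a relatively quasiconvex $H>G_e$ with $g\notin H$, which meets each maximal parabolic subgroup trivially or with finite index. In particular $H$ is finitely generated.

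Fill each $G_\lambda$ along a deep characteristic finite index subgroup of $G_\lambda\cap F$, and leave the cyclic peripheral groups unfilled. The quotient $\bar G$ is hyperbolic relative to virtually cyclic groups \cite{Osi2}, hence hyperbolic. By \cite[Propositions 4.3 and 4.5]{AGM}, the image of $H$ is quasiconvex and does not contain the image of $g$.

The image of the fiber is a free product of finite groups and a free group. So $\bar G$ is virtually a hyperbolic mapping torus of a free group automorphism, and it is virtually special by \cite{HW,Ago}. Its quasiconvex subgroups are separable \cite{HaW}, so some finite quotient separates $g$ from $G_e$.
\end{proof}

\section{Relatively irreducible automorphisms}\label{s:irr}

We now take $\cF$ to be maximal among the proper free factor systems invariant under a positive power of $\alpha$. We replace $\alpha$ by a suitable rotationless power preserving $\cF$, independent of $\varphi$, and call the resulting pair $(G,\Lambda)$ \emph{irreducible}. Let $\Nov(G,\varphi)$ be the rational Novikov ring. The main result of this section is the following.

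\begin{proposition}\label{irr}
Let $(G,\Lambda)$ be irreducible and let $\varphi$ be small.
\begin{enumerate}
\item $H_*(G,\Lambda;\Nov(G,\varepsilon\varphi))=0$ for $\varepsilon=1$ or $\varepsilon=-1$.
\item If every $K_\lambda$ is locally free, so is $K$.
\end{enumerate}
\end{proposition}

This is clear if $F=\Z$. Next suppose that $\cF$ is \emph{sporadic}: either $F=F_1*F_2$ with $\cF=\{[F_1],[F_2]\}$, or $F=F_1*\Z$ with $\cF=\{[F_1]\}$. We argue as in \cite{CL}. The group $G$ acts on the tree of this splitting, with vertex stabilizers $G_\lambda$ and a cyclic edge group $\langle s\rangle$. By Lemma \ref{small}(2), $\varphi(s)\ne0$. The relative homology is that of $\langle s\rangle$, shifted by one, and this gives (1). Since $K$ acts with trivial edge stabilizers, we get (2).

In the remaining cases we use the following known facts. There is a cocompact $F$-tree $S$ with trivial edge stabilizers, whose vertices with non-trivial stabilizer form the set $\Lambda$. It carries an expanding train track map $f\colon S\to S$ with primitive transition matrix, satisfying $f(gy)=\alpha(g)f(y)$ \cite{FM}. Say that $g\in F$ \emph{grows} if the translation length of $\alpha^j(g)$ in $S$ is unbounded.

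There is a unique attracting lamination not carried by $\cF$, and elements attracted to it grow. By \cite[Parts I and III]{HM} there are two cases.
\begin{itemize}
\item \emph{Geometric case.} The lamination is carried by an invariant surface subgroup of $F$. So $G$ has a subtorus which is the group of a compact $3$-manifold with pseudo-Anosov monodromy, and which contains a growing element.
\item \emph{Non-geometric case.} The nonattracting subgroup system is a proper invariant free factor system carrying $\cF$, so it equals $\cF$. Hence every element that is hyperbolic in $S$ grows. Moreover, $G$ is hyperbolic relative to the $G_\lambda$, by Ghosh \cite{Gho} (see also \cite{DL}).
\end{itemize}

The next lemma adapts an argument of Bestvina, Feighn, and Handel \cite{BFH} on subgroups carrying a lamination.

\begin{lemma}\label{whole}
Let $W$ be the stabilizer of the end $\xi$ of a monotone ray in $T$. If $W$ is a subtorus containing a growing element, then $W=G$.
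\end{lemma}

\begin{proof}
If $W$ meets $gWg^{-1}$ non-trivially, then by Lemma \ref{small}(3) some $s$ with $\varphi(s)\ne0$ fixes $\xi$ and $g\xi$. The axis of $s$ has one ascending and one descending end, so $g\xi=\xi$. Thus $W$ is malnormal. Similarly, if $W\cap G_\lambda\ne1$, then $\xi$ is an end of $\ell_\lambda$ and $G_\lambda<W$.

Let $E=W\cap F$, with minimal subtree $S_E\subset S$. Replacing $\alpha$ by a power composed with an inner automorphism, and changing $f$ accordingly, we may assume that $\alpha$ is induced by an element of $W$. If $g\in E$ grows, a period of the axis of $\alpha^j(g)$ is made of boundedly many subpaths of paths $f^j(e)$. By primitivity, $S_E$ therefore contains a translate of every $f^j(e)$.

Distinct translates of $S_E$ have bounded overlap, by malnormality, and $f(S_E)$ stays at bounded distance from $S_E$. So for each edge $e$ there is a unique coset $\nu(e)=gE$ such that $f^j(e)\subset\alpha^j(g)S_E$ for all large $j$. The map $\nu$ is $F$-equivariant, and $\nu(e')=\alpha(\nu(e))$ for $e'\subset f(e)$.

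Suppose that $e$ is incident to $\lambda\in\Lambda$ and $\nu(e)=gE$. The vertices $f^j(g^{-1}\lambda)$ eventually lie in $S_E$, so two of them are in the same $E$-orbit. Hence $W$ meets $G_{g^{-1}\lambda}$ non-trivially, and $G_\lambda<gWg^{-1}$. By malnormality, all edges at $\lambda$ have the same value of $\nu$.

The maximal subtrees on which $\nu$ is constant thus meet only at vertices with trivial stabilizer. So their non-trivial stabilizers form a free factor system carrying $\cF$. It is invariant, because $f$ maps each of these subtrees into another one. It differs from $\cF$, because the subtrees contain the arbitrarily long paths $f^j(e)$. By maximality it is $\{[F]\}$, so $\nu$ is constant and $E=F$. Being malnormal of finite index, $W$ equals $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irr}]
We first show that $G$ fixes an end of $T$.

In the geometric case, let $M$ be the $3$-manifold subtorus, which we may take orientable. Friedl and Vidussi \cite{FV} prove that a non-fibered class on a compact orientable $3$-manifold with toral boundary has a vanishing twisted Alexander polynomial. Such a class is large. So $M\cap K$ is finitely generated by Lemma \ref{small}(1), and it is not cyclic. It is elliptic in $T$, since otherwise its minimal subtree would be $M$-invariant and of bounded height. Its fixed tree is $M$-invariant, so it contains an $M$-invariant line. This line is monotone by Lemma \ref{stab}(3). By Proposition \ref{rays} and Lemma \ref{whole}, $G$ fixes its ends.

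In the non-geometric case, suppose that some end stabilizer $W$ of Proposition \ref{rays} lies in no $G_\lambda$. Then $W\cap F$ is not elliptic in $S$, so it contains a growing element, and $W=G$. If there is no such $W$, then $T$ is a line by Propositions \ref{acyl} and \ref{line}.

So $T$ is the tree of an ascending HNN-extension with base $G_v$; let $s$ be its stable letter. Since $J_v$ is of type $\mathrm{FP}$, the homology of $(G,\Lambda)$ is computed by the mapping cone of an endomorphism $1-s\mathsf B$ of a finite complex of finitely generated projectives, with $\mathsf B$ defined over $\Q K$. This endomorphism is invertible over one of the two Novikov rings, which proves (1).

The group $G_v$ is the stabilizer of arbitrarily long monotone segments. By Lemma \ref{free} it is a free product of a free group and of groups $K_\lambda$. Since $K$ is an increasing union of conjugates of $G_v$, this proves (2).
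\end{proof}

\section{The kernel and its rank}\label{s:main}

Let $\alpha$ be arbitrary. Choose an irreducible pair $(G_1,\Lambda_1)$, with $G_1$ the mapping torus of a power of $\alpha$. Repeat the construction in one stabilizer $(G_1)_\lambda$ from each orbit, and so on. Ranks of fibers decrease, so we get a finite hierarchy of irreducible pairs $(G_1,\Lambda_1),\dots,(G_m,\Lambda_m)$.

\begin{definition}
The set $\Sigma_i\subset S(G)$ consists of the classes $[\varphi]$ such that $\varphi(G_i)\ne0$ and $H_*(G_i,\Lambda_i;\Nov(G_i,\varphi))=0$.
\end{definition}

If $\Lambda_i=\emptyset$, this says that the restriction of $\varphi$ lies in $\Sigma(G_i)$, up to the choice of a sign convention. Otherwise, it says that the square matrix \eqref{matrix} is invertible over the Novikov ring. In both cases, Kielak \cite[Sections 3 and 5]{Kie} shows that the condition holds exactly on a union of open cones dual to vertices of an integral polytope. So $\Sigma_i$ is a finite union of open rational polyhedra.

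\begin{theorem}\label{main}
Let $G=F\rtimes_\alpha\Z$, and let $\varphi\colon G\to\Z$ be an epimorphism with kernel $K$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is small;
\item $[\varphi]\in\Sigma_i\cup-\Sigma_i$ for every $i$;
\item $K$ is locally free;
\item $K$ is an increasing union of free groups of rank $1+\|\varphi\|$;
\item $K$ does not virtually surject onto $\F_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{small}(1), Proposition \ref{irr} applies to every $(G_i,\Lambda_i)$. This gives (2). It also gives (3) by induction from the leaves of the hierarchy, since a torsion-free group which is virtually locally free is locally free, by Stallings' theorem.

If (3) holds, the groups \eqref{slab} are free with Euler characteristic $-\beta(K)=-\|\varphi\|$. This is (4). If (4) holds, a subgroup of index $d$ in $K$ is an increasing union of groups of rank at most $1+d\|\varphi\|$, and (5) follows. By Lemma \ref{large}, (5) implies (1).

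Finally, assume (2). Let $G_0<G$ have finite index, and let $V=\Q[G/G_0]\otimes\Q(x)$, with $g$ acting on the second factor as $x^{\varphi(g)}$. Extending scalars to $\Q((x^{\pm1}))$ makes $V$ a module over $\Nov(G_i,\pm\varphi)$. So $H_*(G_i,\Lambda_i;V)=0$ for every $i$. Using long exact sequences of pairs and transfer, we get $H_*(G;V)=0$. Thus $H_1(K\cap G_0;\Q)$ is finite-dimensional, and (1) follows from Lemma \ref{large}.
\end{proof}

This proves Theorems \ref{mainintro} and \ref{setintro}.

\begin{proof}[Proof of Corollary \ref{alex}]
The first Alexander polynomial twisted by $G/G_0$ vanishes exactly when the first homology of $K\cap G_0$, over the given field, is infinite-dimensional (see \cite[Section 2]{HK}). This happens for some $G_0$ if $\varphi$ is large, by Lemma \ref{large}. It never happens if $\varphi$ is small, by Theorem \ref{main}(4).

If $\alpha$ is fully irreducible, then $\Lambda_1=\emptyset$ and $m=1$. So condition (2) says that $[\varphi]\in\Sigma(G)\cup-\Sigma(G)$.
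\end{proof}

The sign in condition (2) may depend on $i$. For this reason, local freeness of the kernel does not force $G$ to be an ascending HNN-extension of a finitely generated subgroup of $K$.

\begin{example}\label{double}
Let $H$ be the group of \cite{LNW}. It has an epimorphism $\psi\colon H\to\Z$ with kernel free of rank $3$. It has another one, $\eta$, whose kernel is a strictly increasing union of free groups of rank $2$, and exactly one of $[\pm\eta]$ lies in $\Sigma(H)$. Choose $c\in H$ with $\psi(c)\ne0$ and $\eta(c)\ne0$. Let $G$ be the amalgam of two copies of $H$, with $c$ in the first identified to $c^{-1}$ in the second.

The maps $(\psi,-\psi)$ and $\varphi=(\eta,-\eta)$ are defined on $G$, and are injective on the edge group. So the kernel of the first is free of finite rank, and $G$ is a mapping torus. The kernel of $\varphi$ is a free product of two copies of $\ker\eta$ and a free group, so it is locally free. No first twisted Alexander polynomial of $\varphi$ vanishes. But each of $\pm\varphi$ restricts to a class outside $\Sigma(H)$ on one of the factors, so by \cite[Theorem 1.2]{CL} neither $[\varphi]$ nor $[-\varphi]$ lies in $\Sigma(G)$.
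\end{example}

\end{document}
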